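\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\KhR}{KhR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\spl}{split}

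\title{Khovanov--Rozansky homology and linking between cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gujral and Levine showed that, up to sign, the Khovanov map of a cobordism between split links ignores how the parts of the cobordism are linked. We prove this for $\mathfrak{gl}_N$ homology for every $N$, with arbitrary exterior-power labels, equivariantly and over the integers, and we remove the sign. We then drop the hypothesis that the links are split. For arbitrary links, relinking the parts changes the induced map by an operator of rank at most the average of the Batson--Seed rank defects of the two ends, and this bound is attained for every $N$. As an application, strongly homotopy-ribbon concordances induce split injections on all of these homology theories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

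Fix $N\ge 2$, and let $R$ be the ring of symmetric polynomials in $X_1,\dots,X_N$ over $\Z$. The $\mathfrak{gl}_N$ homology of Khovanov and Rozansky \cite{KR}, in its colored and equivariant form \cite{Wu,QR,RobW}, assigns a bigraded complex $\br{L}$ of free $R$-modules to an oriented link $L\subset\R^3$ whose components carry \emph{labels} in $\{1,\dots,N\}$. Ehrig, Tubbenhauer and Wedrich \cite{ETW} proved that an oriented, labeled cobordism $C\subset \R^3\times[0,1]$ induces a chain map $\br{C}$ whose homotopy class is invariant under isotopy rel boundary. We allow cobordisms to carry decorations, which generalize the dots of Khovanov homology.

For a commutative $R$-algebra $\Lambda$, write $\KhR(L;\Lambda)$ for the homology of $\br L\otimes_R\Lambda$, and $\KhR(C)$ for the induced map. We speak of the \emph{ordinary} theory when the elements of positive degree in $R$ act on $\Lambda$ by zero. For $N=2$ and all labels equal to $1$, the ordinary theory is the strictly functorial model of Khovanov homology \cite{Bl,BHPW}. This paper asks how much these maps can see of the linking between components of a cobordism. We use the terminology of \cite{GL}.

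\begin{definition}
A \emph{partitioned link} is a link written as a disjoint union $L=L^1\cup\dots\cup L^k$ of possibly empty sublinks, its \emph{parts}. It is \emph{split} if the parts lie in disjoint balls. A cobordism $C\colon L_0\to L_1$ is \emph{partition-preserving} if it is given as a disjoint union of cobordisms $C^i\colon L_0^i\to L_1^i$. Two such cobordisms $C,D$ are \emph{partition-homotopic} if each $C^i$, taken by itself, is isotopic rel boundary to $D^i$, respecting labels and decorations.
\end{definition}

Gujral and Levine \cite[Theorem 1.2]{GL} proved that partition-homotopic cobordisms between split links induce the same map on Khovanov homology, up to sign. Their theorem has since been used to compute the action of motion groups \cite{CFNT}, and a different insensitivity result for $N=2$ appears in \cite{RZ}. Our first result extends it to all $N$ and all labels, with no sign ambiguity. (When several labels occur, we normalize signs as in Remark \ref{rmk:signs}.)

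\begin{theorem}\label{thm:split}
Let $C$ be a partition-preserving cobordism between split links $L_0$ and $L_1$. Under the K\"unneth equivalences $\br{L_j}\simeq\bigotimes_i\br{L_j^i}$, there is a chain homotopy over $R$
\[
\br C\simeq \br{C^1}\otimes\dots\otimes\br{C^k}.
\]
In particular, partition-homotopic cobordisms between split links induce equal maps on $\KhR(-;\Lambda)$ for every $\Lambda$.
\end{theorem}

Our second result makes no assumption on the links. Let $\F$ be a field which is an $R$-algebra, and define the \emph{defect} of a partitioned link by
\[
\delta(L)=\dim\KhR(L;\F)-\prod_{i=1}^k\dim\KhR(L^i;\F).
\]
This is the rank lost in the link splitting spectral sequence \cite{BS,CK,CLS}. It is a nonnegative even integer, as part (2) below also shows.

\begin{theorem}\label{thm:general}
Let $L_0$ and $L_1$ be arbitrary links partitioned into $k$ parts, and take coefficients in $\F$.
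\begin{enumerate}
\item For partition-preserving cobordisms $C_1,\dots,C_n\colon L_0\to L_1$ and $c_1,\dots,c_n\in\F$,
\[
\rank\sum_j c_j\KhR(C_j)\ \le\ \rank\sum_j c_j\bigotimes_i\KhR(C_j^i)+\frac{\delta(L_0)+\delta(L_1)}2 .
\]
In particular, if $C$ and $D$ are partition-homotopic, then
\begin{equation}\label{eq:bound}
\rank\bigl(\KhR(C)-\KhR(D)\bigr)\le\frac{\delta(L_0)+\delta(L_1)}2 .
\end{equation}
\item If $C\colon L_0\to L_0$ is partition-preserving, then the characteristic polynomial of $\KhR(C)$ is that of $\bigotimes_i\KhR(C^i)$ times the square of a polynomial over $\F$.
\end{enumerate}
\end{theorem}

Thus linking is invisible whenever both defects vanish. This covers split links, and also some non-split ones, such as the Hopf link with labels $1$. It is natural to hope that linking is always invisible, or at least that one split end suffices. Both hopes fail, and the constant in \eqref{eq:bound} cannot be lowered.

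\begin{theorem}\label{thm:sharp}
Consider the ordinary theory over any field, for any $N\ge2$, with all labels equal to $1$.
\begin{enumerate}
\item There are two-part links $L_0=L_1$ of arbitrarily large defect, and partition-homotopic concordances $C,D$ between them, for which \eqref{eq:bound} is an equality.
\item There are partition-homotopic cobordisms that induce different maps and have $L_0=\emptyset$. The same holds with $L_1=\emptyset$.
\end{enumerate}
\end{theorem}

We do not know whether equality in \eqref{eq:bound} can occur when exactly one defect is zero.

\subsection{Applications to ribbon concordance}

The next two statements extend \cite[Corollary 1.3 and Theorem 1.4]{GL} beyond $N=2$.

\begin{corollary}\label{cor:closed}
Let $C$ be any cobordism and $\Sigma$ a closed, connected surface in its complement. Then $\br{C\cup\Sigma}\simeq\br{\Sigma_0}\cdot\br C$, where $\br{\Sigma_0}\in R$ is the value of the unknotted surface with the same genus, label and decorations as $\Sigma$. Tubing $C$ to an undecorated $2$-sphere in its complement does not change $\br C$.
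\end{corollary}

A concordance in $S^3\times[0,1]$ is \emph{strongly homotopy-ribbon} \cite{MZ} if its exterior has a handle decomposition, relative to the exterior of the incoming link, with handles of index $1$ and $2$ only.

\begin{corollary}\label{cor:ribbon}
If $C$ is a strongly homotopy-ribbon concordance and $\overline C$ is its reverse, then $\br{\overline C}\circ\br C\simeq\id$. Hence $C$ induces a split injection on $\KhR(-;\Lambda)$ for all $N$, all labels and all $\Lambda$.
\end{corollary}

For ribbon concordances, injectivity on $\mathfrak{gl}_N$ homology is due to Kang \cite{Ka} and to Caprau et al.\ \cite{CGL}.

\subsection{The link splitting deformation}

We follow the strategy of \cite{GL}: deform the complex so that crossings between different parts can be changed, and then pull a movie apart one frame at a time. The deformation is due to Batson and Seed \cite{BS} for $N=2$, and to Cautis--Kamnitzer \cite{CK} and Cautis--Lauda--Sussan \cite{CLS} in general. Like Gorsky and Hogancamp \cite{GH}, we keep the parameters as graded variables; see also \cite{HRW,BGHW}.

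We need cobordism maps for the deformed theory. For $N=2$ these are written down by hand in \cite{GL}. Here we show that every local map of \cite{ETW} has a \emph{unique} deformation, so that the deformed theory inherits all the movie moves (Theorem \ref{thm:functor}). This develops Bar-Natan's use of simple tangles \cite{BN}. Related lifting arguments are used for braids in \cite{GH,HRW}, and by Sano \cite{Sa}, who constructs maps for connected genus zero cobordisms in an enriched $N=2$ theory. The grading on the parameters then forces the units that arise in pulling a movie apart to be $\pm1$. We compute these signs in a Lee-type specialization, an idea taken from \cite{Bl,ETW}.

\begin{remark}\label{rmk:signs}
When all labels are equal, our cobordism maps are exactly those of \cite{ETW}. Otherwise we multiply the maps of the Reidemeister moves involving different labels by certain signs, defined in Section \ref{ssec:signs}, and we prove that the result is still a functor. Without this normalization, the theorems above hold after multiplying each cobordism map by a sign.
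\end{remark}

\subsection*{Organization}
Section \ref{sec:prelim} collects what we need about foams. Sections \ref{sec:deformed}--\ref{sec:crossing} construct the deformed complex, its cobordism maps and its crossing change maps. Theorems \ref{thm:split} and \ref{thm:general} are proved in Section \ref{sec:splitting}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and the corollaries in Section \ref{sec:ribbon}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foams}

We use the $R$-linear category of $\mathfrak{gl}_N$ webs and foams defined by the Robert--Wagner evaluation \cite{RobW}; see \cite[Section 2]{ETW}. A facet labeled $a$ may be decorated by a symmetric polynomial in $a$ variables, each of quantum degree $2$. For an edge $E$ of a web, $e_1(E)$ denotes the identity foam decorated on the facet of $E$ by the sum of the variables. We use the following standard facts.

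\smallskip
\noindent\textbf{(F1)} Morphism spaces are finitely generated free graded $R$-modules. The state space $\Hom(\emptyset,W)$ of a closed web takes disjoint unions to tensor products. At a trivalent vertex, $e_1$ of the thick edge is the sum of $e_1$ of the two thin edges.

\smallskip
\noindent\textbf{(F2)} The decorations of a facet labeled $a$ form the algebra $\cA_a=H^*_{GL_N}(\mathrm{Gr}(a,N);\Z)$, which is nonnegatively graded with $\Z$ in degree $0$. A crossingless diagram of arcs labeled $a_1,\dots,a_s$ has endomorphism ring $\cA_{a_1}\otimes_R\dots\otimes_R\cA_{a_s}$. Evaluation of the decorated sphere is a Frobenius trace $\tr\colon\cA_a\to R$, and the corresponding neck-cutting relation holds.

\smallskip
Now let $\lambda_1,\dots,\lambda_N$ be distinct complex numbers, and let $\C_\lambda$ be $\C$ with the $R$-algebra structure $X_i\mapsto\lambda_i$. The algebra $\cA_a\otimes_R\C_\lambda$ is a product of copies of $\C$. Its primitive idempotents are indexed by the $a$-element subsets $U\subset\{1,\dots,N\}$, which we call \emph{colors}. Put
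\[
\langle U,V\rangle=\prod_{i\in U,\,j\in V}(\lambda_i-\lambda_j).
\]
The next fact summarizes the idempotent-colored foam relations of \cite{RW} and \cite[Section 2]{ETW}.

\smallskip
\noindent\textbf{(F3)} Over $\C_\lambda$, after idempotent completion, a web is the direct sum of its colorings and a foam is the sum of its colorings. In a coloring, each thick edge or facet receives the disjoint union of the colors of the two adjacent thin ones. On an edge of color $U$, $e_1$ acts as $\sum_{i\in U}\lambda_i$. Let $f$ be a colored foam and $\bar f$ its time reverse. Then both $\bar ff$ and $f\bar f$ are the identity times
\begin{itemize}
\item $\pm\langle U,V\rangle^{-1}$, if $f$ creates a digon with edges colored $U,V$ from left to right;
\item $\pm\langle U,V\rangle$, if $f$ zips two such edges together, with the colors $U,V$ at both ends;
\item $\pm1$, if $f$ is an associativity foam.
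\end{itemize}
The signs depend only on the uncolored foam.

\subsection{The complex of a tangle}

Draw a crossing with both strands pointing up. Let $a$ be the label of the strand from bottom left to top right, and $b$ the other label. Suppose $a\ge b$. For $0\le r\le b$, let $W_r$ be the following web, where $|E|$ is the label of the edge $E$:
\[
\begin{tikzpicture}[baseline=(current bounding box.center),scale=.75,>=stealth]
\draw[thick,->] (0,0) node[below]{$A$} -- (0,3) node[above]{$B'$};
\draw[thick,->] (2,0) node[below]{$B$} -- (2,3) node[above]{$A'$};
\draw[thick,->] (2,.6) -- node[below]{$G$} (0,.9);
\draw[thick,->] (0,2.1) -- node[above]{$G'$} (2,2.4);
\node[left] at (0,1.5){$Q$}; \node[right] at (2,1.5){$P$};
\end{tikzpicture}
\qquad\qquad
\begin{aligned}
|A|&=|A'|=a, & |B|&=|B'|=b,\\
|G|&=r, & |G'|&=a-b+r,\\
|Q|&=a+r, & |P|&=b-r.
\end{aligned}
\]
Let $u\colon W_r\to W_{r+1}$ be the Rickard differential. This foam opens a digon on $P$ whose left edge has label $1$, and zips that edge to $Q$. It then slides the two new rungs onto $G$ and $G'$ by associativity foams, and collapses the two resulting digons. Let $v\colon W_{r+1}\to W_r$ be its time reverse. Both foams have quantum degree $1$, and $u^2=v^2=0$. The complexes of the positive and the negative crossing are
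\begin{equation}\label{eq:rickard}
W_0\xrightarrow{u}W_1\xrightarrow{u}\cdots\xrightarrow{u}W_b
\qquad\text{and}\qquad
W_b\xrightarrow{v}\cdots\xrightarrow{v}W_1\xrightarrow{v}W_0 .
\end{equation}
Here $W_0$ has homological degree $0$, and we suppress the usual quantum shifts, which give the differentials quantum degree $0$. For $a<b$, reflect the webs and foams from left to right. (Some authors exchange the two crossings; this makes no difference below.)

The complex $\br T$ of a tangle diagram is the planar tensor product of the complexes of its crossings. For a link diagram we also apply $\Hom(\emptyset,-)$. An \emph{elementary move} is a Reidemeister move, a birth, a saddle, a death, or the insertion of a decoration.

\begin{theorem}[Ehrig--Tubbenhauer--Wedrich {\cite[Sections 1.6 and 4]{ETW}}]\label{thm:ETW}
Each elementary move $m\colon T\to T'$ in a disk induces a homogeneous chain map $\br m$ of homological degree $0$, defined over $R$. It is a homotopy equivalence if $m$ is a Reidemeister move. These maps satisfy the Carter--Saito movie moves \cite{CS} up to homotopy, as maps between complexes of tangles.
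\end{theorem}

Decorations slide through crossings up to homotopy \cite[Proposition 5.7]{RW}, and we count this among the movie moves. (By Lemma \ref{lem:hom} below, this relation holds over $R$ once it holds over every $\C_\lambda$.) We need two more facts.

\smallskip
\noindent\textbf{(F4)} \cite[Theorem 1.1]{RW} The space $\KhR(L;\C_\lambda)$ is a direct sum of lines, one for each assignment of colors to the components of $L$. The corresponding idempotent decorations project onto these lines. In particular, all defects vanish over $\C_\lambda$.

\smallskip
\noindent\textbf{(F5)} Suppose $C'$ is obtained from $C$ by \emph{tubing}, that is, by surgery on an embedded $1$-handle compatible with orientations and labels. Let $\{b_\alpha\}$ and $\{b^*_\alpha\}$ be dual bases of $\cA_a$. Then $\br{C'}\simeq\sum_\alpha\br{C_\alpha}$, where $C_\alpha$ is $C$ decorated by $b_\alpha$ and $b_\alpha^*$ at the feet of the handle. Indeed, after an isotopy making the cocore a small horizontal disk, movies for $C$ and $C'$ differ by the death and rebirth of one circle, and neck-cutting applies.

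\subsection{Jointly trivial tangles}

\begin{definition}
A pair $(T,T')$ of tangle diagrams with the same boundary is \emph{jointly trivial} if one can attach the same sequence of crossings to both, each at two neighboring endpoints, so that both become Reidemeister equivalent to crossingless diagrams.
\end{definition}

If $(T,T')$ is jointly trivial, then so are $(T',T)$, $(T,T)$ and $(T',T')$.

\begin{lemma}\label{lem:hom}
If $(T,T')$ is jointly trivial, then the cohomology of $\Hom(\br T,\br{T'})$ is a free $R$-module concentrated in homological degree $0$. If moreover $T$ has no closed components, then the ring $H^0\End(\br T)$ lies in nonnegative quantum degrees, and its degree $0$ part is $\Z\cdot\id$.
\end{lemma}

\begin{proof}
Attaching a crossing is an equivalence of homotopy categories that commutes with both shifts. Its inverse attaches the opposite crossing, by Reidemeister 2 invariance. So we may assume that $T$ and $T'$ have no crossings, and then (F1) and (F2) apply.
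\end{proof}

\begin{lemma}\label{lem:moves}
The first and last frames of any elementary move, or of any movie move, form a jointly trivial pair.
\end{lemma}

\begin{proof}
The frames of births, saddles, deaths and decorations have no crossings. Number the movie moves as in \cite[Figures 11--13]{BN}. For the Reidemeister moves, for MM1--MM10, and for sliding a decoration, the two frames are Reidemeister equivalent to each other and can be undone by twisting endpoints; see \cite[Section 8]{BN}. In MM11, MM12 and MM14, both frames are already Reidemeister equivalent to crossingless diagrams.

In MM13, one frame consists of two disjoint arcs and the other is a single crossing. Attach a crossing to the two ends of one of the arcs, choosing it to cancel the crossing of the other frame. The first frame acquires only a kink.

In MM15, one strand runs across the disk above (or below) everything else in both frames, and deleting it leaves crossingless diagrams. Slide the ends of this strand along the boundary, over (or under) the other endpoints, until they are neighbors. The strand can then be pulled off the rest of either frame.
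\end{proof}

\section{The deformed complex of a tangle}\label{sec:deformed}

The deformation rests on the fact that each differential in \eqref{eq:rickard} is a homotopy for the other. This is the idea behind the curved Rickard complexes of \cite{CLS}. We include a proof, since we need the identity over $R$.

\begin{lemma}\label{lem:uv}
After multiplying each foam $v\colon W_{r+1}\to W_r$ by a suitable sign, we have
\[
uv+vu=e_1(A')-e_1(A)=e_1(B)-e_1(B')
\]
on every $W_r$.
\end{lemma}

\begin{proof}
The second equality follows from (F1). For the first, we treat $a\ge b$; the other case is symmetric. Since morphism spaces are free over $R$, it suffices to work over each $\C_\lambda$, with signs that do not depend on $\lambda$.

Denote the color of an edge by the name of the edge, and fix the boundary colors $A,B,A',B'$. There are no colorings unless $A+B=A'+B'$ as multisets. In that case a coloring is determined by $P$, through
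\[
G=B\smallsetminus P,\qquad G'=A'\smallsetminus P,\qquad Q=A\sqcup G,
\]
and the possible sets $P$ are those with $A\cap B\subset P\subset A'\cap B$. So the colorings of all the $W_r$ together are the vertices of a cube, whose directions are the elements of $I=A'\smallsetminus A$.

The components of $u$ are colored foams $u_{P,z}\colon P\to P\smallsetminus z$ with $z\in P\cap I$. The components of $v$ are their reverses $v_{P,z}$. Apply (F3) to each step in the definition of $u$. Both composites of $u_{P,z}$ and $v_{P,z}$ are then the identity times
\[
\sigma_r\,\frac{\langle z,Q\rangle}{\langle z,P\smallsetminus z\rangle\langle z,G\rangle\langle z,G'\rangle}=\sigma_r\rho_z,
\qquad\text{where}\quad
\rho_z=\frac{\langle z,A\rangle}{\langle z,A'\smallsetminus z\rangle}\neq0 .
\]
The sign $\sigma_r$ is independent of the colors. Absorbing it into $v$ gives $v_{P,z}=\rho_z u_{P,z}^{-1}$.

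Every diagonal entry of $uv+vu$ is now $\sum_{z\in I}\rho_z$. This is the sum of the finite residues of $\prod_{i\in A}(x-\lambda_i)/\prod_{i\in A'}(x-\lambda_i)$. Expanding at infinity, it equals $\sum_{i\in A'}\lambda_i-\sum_{i\in A}\lambda_i$, as claimed.

An off-diagonal entry runs from $P\smallsetminus z'$ to $P\smallsetminus z$, for some $P$ and distinct $z,z'\in P\cap I$. It equals
\[
\rho_{z'}\bigl(u_{P,z}u_{P,z'}^{-1}+u_{P\smallsetminus z,z'}^{-1}u_{P\smallsetminus z',z}\bigr)
=\rho_{z'}\,u_{P\smallsetminus z,z'}^{-1}\bigl(u_{P\smallsetminus z,z'}u_{P,z}+u_{P\smallsetminus z',z}u_{P,z'}\bigr)u_{P,z'}^{-1}.
\]
The middle factor on the right is a component of $u^2$, so it vanishes.
\end{proof}

Changing the signs of $v$ replaces the complex of the negative crossing by an isomorphic one. We make this change, and transport the maps of Theorem \ref{thm:ETW} along the isomorphism.

Let $S=\Z[y_1,\dots,y_k]$, where each $y_i$ has homological degree $2$ and quantum degree $-2$. Let $T$ be a tangle diagram partitioned into $k$ parts. At a crossing where the strand from $A$ to $A'$ lies in part $i$ and the other strand lies in part $j$, set $t=y_i-y_j$. Tensor the complexes \eqref{eq:rickard} with $S$, and give them the differentials
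\begin{equation}\label{eq:deform}
d=u+tv\quad\text{(positive crossing)},\qquad d=v+tu\quad\text{(negative crossing)}.
\end{equation}
These have bidegree $(1,0)$. The \emph{deformed complex} $Y(T)$ is their planar tensor product, with the usual Koszul signs.

\begin{lemma}\label{lem:curv}
On $Y(T)$ we have $d^2=\sum_{p\in\partial T}\pm y_{i(p)}e_1(p)$. Here $i(p)$ is the part containing $p$, and the sign is $+$ at outgoing endpoints and $-$ at incoming ones.
\end{lemma}

\begin{proof}
For one crossing, Lemma \ref{lem:uv} gives $d^2=y_i(e_1(A')-e_1(A))+y_j(e_1(B')-e_1(B))$. Differentials at different crossings anticommute, so their squares add. The two contributions of an edge joining two crossings cancel. An arc without crossings contributes zero to both sides.
\end{proof}

Decorations on boundary facets commute with all foams. Hence $\Hom(Y(T),Y(T'))$ is an honest complex whenever $T$ and $T'$ have the same partitioned boundary. Its degree $0$ cohomology consists of the homotopy classes of chain maps. For a link, $Y(L)$ is a complex that is finitely generated and free over $R\otimes S$. Setting all $y_i=0$ recovers $\br T$. If no crossing of $T$ involves two different parts, then $Y(T)=\br T\otimes S$.

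\section{Cobordism maps on the deformed complex}\label{sec:maps}

\begin{lemma}\label{lem:lift}
Let $(T,T')$ be a jointly trivial pair of partitioned diagrams with the same partitioned boundary, and let $H^*$ be the cohomology of $\Hom(Y(T),Y(T'))$. Then setting $y_i=0$ gives an isomorphism $H^0\to H^0\Hom(\br T,\br{T'})$, and multiplication $H^0\otimes_\Z S\to H^*$ is an isomorphism.
\end{lemma}

\begin{proof}
Filter the complex by powers of the ideal $(y_1,\dots,y_k)$. The filtration is finite in each homological degree, because $\Hom(\br T,\br{T'})$ is bounded and the $y_i$ have positive homological degree. By Lemma \ref{lem:hom}, the cohomology of the associated graded complex is $H^0\Hom(\br T,\br{T'})\otimes S$. This lies in even degrees, so the spectral sequence collapses. Only the constants of $S$ contribute to degree $0$, which proves the first claim. The multiplication map is then an isomorphism on associated graded groups, which proves the second.
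\end{proof}

For a partition-preserving elementary move $m$ in a disk, let $Y(m)$ be the unique homotopy class that reduces to $\br m$. It exists by Lemmas \ref{lem:moves} and \ref{lem:lift}, and it is homogeneous. Extend it by the identity outside the disk. Planar isotopies act by the usual isotopy foams. For a movie, compose these maps.

\begin{theorem}\label{thm:functor}
This assigns to each partition-preserving cobordism $C$ a homotopy class $Y(C)$ that depends only on the isotopy class of $C$ rel boundary, and reduces to $\br C$ at $y_i=0$. Reidemeister moves induce homotopy equivalences. If different parts never cross in some movie for $C$, then $Y(C)\simeq\br C\otimes\id_S$.
\end{theorem}

\begin{proof}
The two sides of a movie move give maps between the deformed complexes of a jointly trivial pair. Their reductions agree by Theorem \ref{thm:ETW}, so they agree by Lemma \ref{lem:lift}. Maps supported in disjoint disks commute, since they have homological degree $0$ and act on different tensor factors. This proves isotopy invariance. The same uniqueness shows that the lift of a homotopy inverse of $\br m$ is a homotopy inverse of $Y(m)$. In the situation of the last sentence, $\br m\otimes\id_S$ is a lift of $\br m$ for each move $m$, so it is $Y(m)$.
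\end{proof}

\section{The crossing change map}\label{sec:crossing}

Consider a crossing between parts $i\ne j$, and invert $t=y_i-y_j$. Let $\psi$ be the map from the positive to the negative crossing that is $t^r\id$ on $W_r$. This is the colored form of the crossing change map of \cite{BS}; compare \cite{CLS}.

\begin{lemma}
The map $\psi$ is an isomorphism of deformed complexes over $S[t^{-1}]$. It has homological degree $0$ and is homogeneous in the quantum grading.
\end{lemma}

\begin{proof}
On $W_r$, both $\psi(u+tv)$ and $(v+tu)\psi$ equal $t^{r+1}u+t^rv$. Relative to $W_0$, the web $W_r$ is shifted by $(r,-r)$ in the source and by $(-r,r)$ in the target. The factor $t^r$ has bidegree $(2r,-2r)$, which makes up the difference.
\end{proof}

To any set of crossing changes between different parts we assign the tensor product $\varphi$ of the corresponding maps $\psi^{\pm1}$. Its factors commute with one another, and with the map of any elementary move supported away from those crossings.

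The strands of a Reidemeister 2 or 3 move are ordered by height, and permuting the heights gives another move of the same kind. The following lemma refines \cite[Lemma 6.7]{GL}, where the ambiguity is an arbitrary unit.

\begin{lemma}\label{lem:swap}
Let $m\colon T\to T'$ be a Reidemeister 2 or 3 move. Let $\tilde m$ be obtained by exchanging the heights of two strands that are adjacent in height and lie in parts $i\neq j$. Let $\varphi$ and $\varphi'$ be the resulting crossing change maps for $T$ and $T'$, and put $t=y_i-y_j$. Then over $S[t^{-1}]$,
\[
Y(\tilde m)\circ\varphi\simeq\pm\,\varphi'\circ Y(m)
\]
for a unique choice of sign.
\end{lemma}

\begin{proof}
Both sides are homogeneous homotopy equivalences of homological degree $0$. So they differ by a homogeneous unit $g$ in the degree $0$ cohomology of $\End(Y(T))[t^{-1}]$. By Lemma \ref{lem:lift}, this ring is
\[
H^0\End(\br T)\otimes_\Z\Z[\,y_l/t: l\ne i\,].
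\]
The second factor is a polynomial ring concentrated in quantum degree $0$. By Lemma \ref{lem:hom}, the whole ring is nonnegatively graded, so $g$ and $g^{-1}$ both have quantum degree $0$. Therefore $g$ is a unit of $\Z[y_l/t:l\neq i]$, and $g=\pm1$.
\end{proof}

\section{Splitting cobordisms}\label{sec:splitting}

\subsection{Pulling the parts apart}

We use the two operations on movies from \cite[Section 7]{GL}. Let $S'$ be obtained from $S$ by inverting all $y_i-y_j$ with $i\ne j$.

For a partitioned link diagram $L$, let $\sep(L)$ be the result of changing crossings so that part $j$ passes over part $i$ whenever $j>i$. Let $\varphi_L\colon Y(L)\to Y(\sep(L))$ be the crossing change isomorphism over $S'$. Realize the $i$th part of $\sep(L)$ in the slab $\R^2\times(i-1,i)$, and translate that slab with velocity $(i,0,0)$. After enough time we reach a \emph{split diagram} $\spl(L)$, meaning that the parts lie in disjoint vertical strips, in order from left to right. Let $s_L$ be the trace of this isotopy, and put
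\[
\Psi_L=Y(s_L)\circ\varphi_L\colon\ Y(L)\otimes_SS'\longrightarrow\Bigl(\bigotimes_i\br{L^i}\Bigr)\otimes S'.
\]
This is a homotopy equivalence, and translating for a longer time does not change it. If $L$ is already a split diagram, then $\Psi_L$ is the identity.

\begin{proposition}\label{prop:sep}
Let $M$ be a movie for a partition-preserving cobordism $C\colon L_0\to L_1$. Over $S'$,
\[
\Psi_{L_1}\circ Y(C)\simeq\varepsilon(M)\,\bigl(\br{C^1}\otimes\dots\otimes\br{C^k}\bigr)\circ\Psi_{L_0}.
\]
Here $\varepsilon(M)$ is a product of signs, one for each Reidemeister 2 or 3 move of $M$ that involves more than one part. Each sign depends only on the local picture of the move.
\end{proposition}

\begin{proof}
Squeeze the height coordinate of $C^i$ into $(i-1,i)$. This gives a cobordism $\sep(C)$, whose movie is obtained by applying $\sep$ to each frame of $M$.

Consider one move $m$ of $M$. The crossing changes outside its disk commute with $Y(m)$. Inside the disk nothing changes, unless $m$ is a Reidemeister 2 or 3 move involving several parts. In that case the strands are sorted by part, with the order within each part preserved. This can be done by exchanging adjacent strands from different parts, each pair at most once. Applying Lemma \ref{lem:swap} to each exchange and multiplying the signs, we obtain
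\[
\varphi_{L_1}\circ Y(C)\simeq\varepsilon(M)\,Y(\sep(C))\circ\varphi_{L_0}.
\]

Next, translate the slabs for so long that the parts of $\sep(C)$ lie over disjoint strips, and call the result $\spl(C)$. The cobordisms $s_{L_1}\circ\sep(C)$ and $\spl(C)\circ s_{L_0}$ differ only in when the translation is performed, so they are isotopic rel boundary. By Theorem \ref{thm:functor} they induce the same map. By the same theorem and (F1), $Y(\spl(C))\simeq\bigl(\bigotimes_i\br{C^i}\bigr)\otimes\id_S$.
\end{proof}

For a movie $M$, let $M^i$ denote the movie of its $i$th part.

\begin{lemma}\label{lem:rank}
Let $M_1,\dots,M_n$ be partition-preserving movies from $L_0$ to $L_1$, and let $c_j\in\F$. Then
\[
\rank\sum_jc_j\,\varepsilon(M_j)\KhR(M_j)\le\rank\sum_jc_j\bigotimes_i\KhR(M_j^i)+\frac{\delta(L_0)+\delta(L_1)}2 .
\]
\end{lemma}

\begin{proof}
Call the two ranks $r$ and $r'$, in order. The mapping cone of $\sum_jc_j\varepsilon(M_j)Y(M_j)$ is a finitely generated free differential module over $\F[y_1,\dots,y_k]$. At $y_1=\dots=y_k=0$, its homology has dimension
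\[
\dim\KhR(L_0;\F)+\dim\KhR(L_1;\F)-2r.
\]
By Proposition \ref{prop:sep}, its homology over the field $\F(y_1,\dots,y_k)$ has dimension
\[
\prod_i\dim\KhR(L_0^i;\F)+\prod_i\dim\KhR(L_1^i;\F)-2r'.
\]
Specialization cannot increase the rank of the differential, so the first number is at least the second.
\end{proof}

\subsection{Signs}\label{ssec:signs}

Decorations do not affect $\varepsilon(M)$, so in this subsection we start from undecorated cobordisms. Given $C$, decorate each component with the idempotent of the color $\{1,\dots,a\}$, where $a$ is its label. Let $\mu(C)$ be the induced map over $\C_\lambda$. It is multiplicative under composition. By (F4), it carries one distinguished line of $\KhR(L_0;\C_\lambda)$ into one distinguished line of $\KhR(L_1;\C_\lambda)$, and kills the other lines.

The first step is the argument of Rasmussen \cite{Ra} and Tanaka \cite{Ta}.

\begin{lemma}\label{lem:onelabel}
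Suppose all labels equal $a$.
\begin{enumerate}
\item Let $e\in\cA_a\otimes_R\C_\lambda$ be a primitive idempotent. A closed surface $\Sigma$ with $e$ on every component evaluates to $\tr(e)^{\chi(\Sigma)/2}$, which is nonzero.
\item The map $\mu(C)$ is nonzero and depends only on $L_0$, $L_1$ and $\chi(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace is nondegenerate, so $\tr(e)\ne0$. The formula in (1) holds for the unknotted sphere. By (F5), tubing multiplies both sides of it by $\tr(e)^{-1}$. Every nonempty closed oriented surface in $\R^4$ can be tubed until it is connected and unknotted, and then it is isotopic to a tubing of the unknotted sphere \cite{HK}. This proves (1).

For (2), cap off $L_0$ and $L_1$ by fixed surfaces $F_0$ and $F_1$. By (1), $\mu(F_1)\mu(C)\mu(F_0)$ is a nonzero number that depends only on $\chi(C)$. All three factors are maps between lines, so the claim follows.
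\end{proof}

Every cobordism preserves the partition into $N$ parts given by the labels. Let $\eta(M)$ be the sign $\varepsilon(M)$ for this particular partition.

\begin{lemma}\label{lem:eta}
The map $\eta(M)\mu(M)$ is nonzero. It depends only on the diagrams $L_0,L_1$ and on the Euler characteristics of the subsurfaces with each label.
\end{lemma}

\begin{proof}
Partition by labels. If $M$ and $M'$ have the same Euler characteristics, then $\bigotimes_a\mu(M^a)=\bigotimes_a\mu(M'^a)$ by Lemma \ref{lem:onelabel}. Defects vanish over $\C_\lambda$, so Lemma \ref{lem:rank} gives $\eta(M)\mu(M)=\eta(M')\mu(M')$.

Now let $M''$ be $M$ followed by its reverse. By Lemma \ref{lem:onelabel}, $\bigotimes_a\mu(M''^a)=c\bigotimes_a\mu(\id_{L_0^a})$ for some $c\ne0$. Lemma \ref{lem:rank} then gives $\mu(M'')=\pm c\,\mu(\id_{L_0})\ne0$. Hence $\mu(M)\ne0$.
\end{proof}

Since $\mu$ is a nonzero isotopy invariant, it follows that $\eta(M)$ depends only on the isotopy class of the cobordism. Being a product of local signs, it is multiplicative under composition and under placing movies side by side. We call $\eta(C)\br C$ the \emph{normalized} map of $C$. These maps again form a functor, compatible with split unions. They satisfy (F5), since births and deaths do not affect $\eta$. If all labels agree, then $\eta=1$.

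For the normalized maps, with $Y(C)$ also multiplied by $\eta(C)$, Proposition \ref{prop:sep} and Lemma \ref{lem:rank} hold with $\varepsilon(M)$ replaced by
\[
\hat\varepsilon(M)=\varepsilon(M)\,\eta(M)\prod_i\eta(M^i).
\]

\begin{lemma}\label{lem:sign}
For any partition, $\hat\varepsilon(M)$ depends only on the diagrams $L_0$ and $L_1$. It equals $1$ if both are split diagrams, or if $L_0=L_1$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be partition-preserving movies from $L_0$ to $L_1$. For each part and each label, the corresponding subsurfaces have the same boundary, so their Euler characteristics have the same parity. By adding small distant spheres, which does not change $\hat\varepsilon$, we may make these Euler characteristics equal.

Write $\hat\mu=\eta\mu$. By Lemma \ref{lem:eta}, $\hat\mu(M^i)=\hat\mu(M'^i)$ for each $i$. So Lemma \ref{lem:rank} over $\C_\lambda$ gives
\[
\hat\varepsilon(M)\hat\mu(M)=\hat\varepsilon(M')\hat\mu(M').
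\]
But $\hat\mu(M)=\hat\mu(M')\neq0$, again by Lemma \ref{lem:eta}. Therefore $\hat\varepsilon(M)=\hat\varepsilon(M')$.

For split diagrams, take $M'$ to play the movies $M^i$ side by side. For $L_0=L_1$, take $M'$ to be constant. In both cases $\hat\varepsilon(M')=1$.
\end{proof}

From now on, as in the introduction, all cobordism maps are normalized.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:split}]
First suppose that $L_0$ and $L_1$ are split diagrams. Then $Y(L_j)=\br{L_j}\otimes S$ and $\Psi_{L_j}=\id$. Let $H$ be the cohomology of $\Hom_R(\br{L_0},\br{L_1})$, so that the cohomology of $\Hom(Y(L_0),Y(L_1))$ is $H\otimes_\Z S$. By Proposition \ref{prop:sep} and Lemma \ref{lem:sign}, the class
\[
Y(C)-\Bigl(\bigotimes_i\br{C^i}\Bigr)\otimes\id_S\ \in\ H\otimes_\Z S
\]
becomes zero over $S'$. Each $y_i-y_j$ is monic in $y_i$, so it acts injectively on $H\otimes_\Z S$, whatever the abelian group $H$ is. Hence the class is already zero. Setting all $y_i=0$ gives the theorem.

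In general, choose an ambient isotopy carrying $L_j$ to a split diagram. The K\"unneth equivalence is defined by applying this isotopy to $L_j$ and to each $L_j^i$. Compose $C$ with the traces of the two isotopies, and apply the previous case and functoriality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) is Lemma \ref{lem:rank}, since by Lemma \ref{lem:sign} the signs $\hat\varepsilon(M_j)$ are all equal.

For part (2), let $\K=\F(w_1,\dots,w_k)$ be a field of rational functions, and substitute $y_i=w_iy$. The homology $\mathcal H$ of $Y(L_0)$ becomes a finitely generated $\K[y]$-module, graded by homological degree, on which $C$ acts with degree $0$. Let $\mathcal T$ be its torsion submodule, $\mathcal G=\mathcal H/\mathcal T$ its free quotient, and $\mathcal Z\subset\mathcal T$ the kernel of $y$. The following sequences are exact and compatible with the action of $C$:
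\begin{gather*}
0\to\mathcal H/y\mathcal H\to\KhR(L_0;\K)\to\mathcal Z\to0,\\
0\to\mathcal T/y\mathcal T\to\mathcal H/y\mathcal H\to\mathcal G/y\mathcal G\to0,\\
0\to\mathcal Z\to\mathcal T\xrightarrow{\,y\,}\mathcal T\to\mathcal T/y\mathcal T\to0 .
\end{gather*}
By the third, $C$ has the same characteristic polynomial $p$ on $\mathcal Z$ and on $\mathcal T/y\mathcal T$. By the first two, its characteristic polynomial on $\KhR(L_0;\K)$ is $p^2$ times the one on $\mathcal G/y\mathcal G$.

The coefficients of the characteristic polynomial on the graded free module $\mathcal G$ have degree $0$, so they do not involve $y$. This polynomial may therefore be computed either on $\mathcal G/y\mathcal G$ or over $\K(y)$. Over $\K(y)$, the action of $C$ is conjugate to $\bigotimes_i\KhR(C^i)$, by Proposition \ref{prop:sep} and Lemma \ref{lem:sign}. Finally, $p$ has coefficients in $\F$, because $p^2$ does and $\F$ is algebraically closed in $\K$.
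\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

In this section all labels are $1$, and we use the ordinary theory over a field. Up to exchanging $q$ and $q^{-1}$, its graded Euler characteristic $P$ satisfies
\[
q^NP(L_+)-q^{-N}P(L_-)=zP(L_\circ),\qquad P(\text{unknot})=[N]=\frac{q^N-q^{-N}}{z},
\]
where $z=q-q^{-1}$ and $L_\circ$ is the oriented smoothing.

For a knot $K$, let $K_2$ be the oriented boundary of an untwisted annulus along $K$. The Bing double $BD(K)$ is obtained by cutting this annulus across in two places, and inserting a positive clasp at one and a negative clasp at the other. Its two components are unknots. If $U$ is the unknot, then $BD(U)$ is the unlink.

\begin{lemma}\label{lem:poly}
If $K$ is the square knot, then $P(BD(K))\ne[N]^2$.
\end{lemma}

\begin{proof}
Write $c_\pm$ for the two clasps, $o$ for the unhooked clasp, and $\mathbf 1$ for the two uncut strands. The skein relation gives
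\[
c_+=q^{-2N}o+q^{-N}z\,\mathbf 1,\qquad c_-=q^{2N}o-q^Nz\,\mathbf 1 .
\]
A satellite containing $o$ can be retracted along $K$ into a ball, so it does not depend on $K$. Subtracting the expansion for $U$ from the one for $K$, we get
\begin{equation}\label{eq:bing}
P(BD(K))-[N]^2=-z^2\bigl(P(K_2)-[N]^2\bigr).
\end{equation}

Put $q=e^h$. Every knot has $P\equiv[N]\pmod{h^2}$, since finite type invariants of order at most $1$ are constant on knots. So at a crossing between the components of a two-component link,
\[
P(L_+)\equiv q^{-2N}P(L_-)+q^{-N}z[N]\pmod{h^3}.
\]
Thus, modulo $h^3$, raising the linking number applies a fixed invertible affine map to $P$, and lowering it applies the inverse. Since $K_2$ has linking number zero, $P(K_2)\equiv P(K)^2\pmod{h^3}$.

Now $P(K)=[N]\tau(q)\tau(q^{-1})$, where
\[
\tau(q)=q^{2N-2}+q^{2N+2}-q^{4N}\equiv1-4(N^2-1)h^2\pmod{h^3}
\]
is the reduced polynomial of a trefoil. Hence $P(K_2)-[N]^2\equiv-16N^2(N^2-1)h^2\pmod{h^3}$, and \eqref{eq:bing} is nonzero.
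\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $K$ be the square knot, and let $L=BD(K)$, partitioned into its components. Bing doubling a concordance from $U$ to $K$ gives a concordance $E$ from the unlink to $L$.

Each component of the Bing pattern lies in a ball of the solid torus. So each $E^i$ is a product inside a tubular neighborhood of an arc joining the two ends of $\R^3\times[0,1]$. Such an arc is isotopic rel endpoints to a monotone one, and therefore $E^i$ is isotopic to the trace of an isotopy. It follows that $\overline E\circ E$ and $C=E\circ\overline E$ are both partition-homotopic to product cobordisms.

By Theorem \ref{thm:split}, $\KhR(\overline E)\KhR(E)=\id$. So $\KhR(C)$ is an idempotent of rank $N^2$. With $D=L\times[0,1]$, we get
\[
\rank\bigl(\KhR(C)-\KhR(D)\bigr)=\dim\KhR(L;\F)-N^2=\delta(L),
\]
which is equality in \eqref{eq:bound}. If $\delta(L)$ were zero, then $\KhR(E)$ would be an isomorphism of bigraded spaces, contradicting Lemma \ref{lem:poly}. So $\delta(L)>0$. Adding $n$ split unknots to the first part, with product cobordisms, multiplies both sides of the equality by $N^n$. This proves (1).

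For (2), let $L^*$ be the reversed mirror image of $L$. Bending a product cobordism gives $\alpha\colon\emptyset\to L\sqcup L^*$ and $\beta\colon L^*\sqcup L\to\emptyset$. The cobordisms $\alpha$ and $\alpha'=(C\sqcup\id)\circ\alpha$ are partition-homotopic. Place a product on $L$ beside each of them, and compose with $\id\sqcup\beta$. The results are isotopic to $D$ and $C$, which induce different maps. Hence $\KhR(\alpha)\ne\KhR(\alpha')$. In the same way, $\beta$ and $\beta\circ(\id\sqcup\, C)$ induce different maps.
\end{proof}

\section{Applications to ribbon concordance}\label{sec:ribbon}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The partitioned links $L_j\cup\emptyset$ are split, so Theorem \ref{thm:split} gives $\br{C\cup\Sigma}\simeq\br\Sigma\cdot\br C$. The polynomial $\br\Sigma\in R$ is determined by its values in the fields $\C_\lambda$. Over $\C_\lambda$ the decoration is a linear combination of primitive idempotents, so by Lemma \ref{lem:onelabel}(1) the value does not depend on the embedding. Thus $\br\Sigma=\br{\Sigma_0}$.

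Now tube $C$ to a sphere. By (F5) and the first statement, the resulting map is that of $C$ with the extra decoration $\sum_\alpha\tr(b_\alpha^*)\,b_\alpha$, which equals $1$.
\end{proof}

It follows that $\br C$ is invariant under isotopy in $S^3\times[0,1]$. Indeed, a generic such isotopy crosses the arc $\{\infty\}\times[0,1]$ finitely many times. Up to isotopy in $\R^3\times[0,1]$, each crossing tubes the surface to a meridian sphere of the arc. This invariance is a theorem of Morrison, Walker and Wedrich \cite{MWW}; the argument just given supplies it in the generality we need.

\begin{proof}[Proof of Corollary \ref{cor:ribbon}]
We use a topological result of Miller and Zemke \cite{MZ}, in the form given in \cite[Lemma 8.1]{GL}. It provides disjoint $2$-spheres in the complement of $\overline C\circ C$ such that tubing $\overline C\circ C$ once to each sphere yields a surface isotopic, rel boundary in $S^3\times[0,1]$, to the product cobordism. By general position, all the surfaces and tubes miss $\{\infty\}\times[0,1]$. Orient and label each sphere to match the component to which it is tubed. By Corollary \ref{cor:closed}, the tubings do not change the induced map. Hence $\br{\overline C}\circ\br C\simeq\id$.
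\end{proof}

\end{document}
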